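# Differential interaction nets interpret the whole solos calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrhard and Laurent proved that acyclic, replication-free solo diagrams are bisimilar to differential interaction nets. We remove both restrictions. Their translation, unchanged, is correct for every closed replication-free term. With closed exponential boxes it extends to unrestricted replication and to prefixes, and hence to the sum-free fusion calculus and π-calculus. We also characterise exactly the transition systems that their nets can express. Finally, we show that in their setting no logically correct net is bisimilar to $a.a\mid\bar a\mid\bar a$.

## 1. Introduction

### Previous results

Ehrhard and Laurent [4] define a labelled transition system on differential interaction nets. A transition $(l,m)$ is a communication between a codereliction labelled $l$ and a dereliction labelled $m$. We call the states of their system *EL-nets*: simple nets with no boxes and with pairwise distinct labels.

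Their main theorem is a strong bisimulation between replication-free triadic solo diagrams and their translations. It assumes that the diagram is *acyclic*. This means that no reachable pair of dual solos would identify a name with itself or identify two distinct free names. Their companion paper [5] treats the finitary π-calculus and a restricted form of replication.

The conclusion of [4] leaves three problems open:

- extending the bisimulation to the whole solos calculus;
- representing replication, for which a restricted form is suggested;
- relating the translation to the logical correctness criterion.

To my knowledge, [4, 5] remain the strongest bisimulation results for these nets. Laird [8] gives a denotational semantics, inspired by differential nets, for a weighted calculus of solos. Hamdaoui [7] proves simulation and adequacy for a concurrent λ-calculus. Dorman and Mazza [3] and Mazza [11] prove limits on the expressiveness of the *unrestricted* reduction of nets, in which any nondeterministic choice can be made at any time.

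### New results

Let $\mathbb D$ be the transition system of [4], extended to closed boxes and repeated labels (§2.2). On EL-nets it is exactly the original system. Bisimilarity always means strong bisimilarity, with labels preserved.

We translate a term $P$ with free names in a finite set $X$ into a net $[\![P]\!]_X$ that has a pair of free ports for each name in $X$. The solos calculus forbids the fusion of two distinct free names. Correspondingly, $\mathbb D_X$ is the restriction of $\mathbb D$ to nets that do not connect the ports of two distinct names of $X$ (§3). A term is *clash-free* if this side condition never blocks a communication in any of its reducts, including itself.

**Theorem A.** *Let $P$ be a term of the solos calculus or of the fusion calculus, of any fixed arity, with unrestricted replication and without sum, match or mismatch. Suppose its free names lie in $X$.*

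1. *$P$ is bisimilar to $[\![P]\!]_X$ in $\mathbb D_X$.*
2. *If $P$ is clash-free, then $P$ is bisimilar to $[\![P]\!]_X$ in $\mathbb D$ itself. This covers all closed terms, and all π-terms built from prefixes, parallel composition, restriction and replication.*
3. *A replication-free solos term with distinct labels is bisimilar to its original Ehrhard–Laurent translation if and only if it is clash-free.*

Acyclic diagrams are clash-free by definition. Part 3 therefore replaces the hypothesis of [4] by a weaker one that is necessary and sufficient.

The next theorem concerns arbitrary translations. Call two pairs $(l,m)$ and $(l',m')$ *disjoint* if $l\ne l'$ and $m\ne m'$. A state is *persistent* if, whenever a reachable state enables two disjoint pairs $e$ and $f$, each of its $e$-successors enables $f$.

Given finite disjoint sets $I$ and $O$ of labels, a *matching* is a set of pairwise disjoint elements of $I\times O$. A *monotone system* is given by an upward-closed set $F_e$ of matchings for each $e\in I\times O$. Its states are the matchings and its initial state is $\emptyset$. It has a transition $M\xrightarrow{e}M\cup\{e\}$ when $M\in F_e$ and $e$ is disjoint from every member of $M$.

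**Theorem B.**

1. *Every net of $\mathbb D$ is persistent.*
2. *Up to bisimilarity, the EL-nets are exactly the monotone systems.*
3. *A replication-free term with distinct labels is bisimilar to some net of $\mathbb D$ if and only if it is persistent. In that case it is bisimilar to an EL-net.*

It follows that no translation can replace $\mathbb D_X$ by $\mathbb D$ in Theorem A(1), or extend the theorem to guarded sums (§6).

**Theorem C.** *No logically correct EL-net is bisimilar to the π-term*
$$a^{l}(x).a^{l'}(y)\mid \bar a^{m_1}\langle b\rangle\mid \bar a^{m_2}\langle b\rangle .$$
*The same holds for a closed acyclic solo diagram with four edges.*

Thus the failure of correctness observed in [4] cannot be repaired by another label-preserving translation into EL-nets.

### Scope and sources of ideas

As in [4, 5], all results concern the labelled system, in which only the two communicating cells make choices. They do not conflict with [3, 11]. Administrative reduction of our nets need not terminate.

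Communication areas and prefix cells come from [4, 5], and our guard for continuations adapts an idea of [5]. Describing structural cells by the connections they provide is close to Hamdaoui's routing areas [7]. Replication uses the usual fixed point by self-application. Monotone systems resemble the monotonic guards of Beffara and Maurel [1].

The main change of method is that we never reduce a net back to a literal translation, which is impossible once a communication area is connected to itself. We track only reachability, and we describe the result of a transition by a surgery that does not depend on the path taken (Lemma 3).

## 2. Terms and nets

### 2.1 Terms

Fix an arity $k\ge1$; the paper [4] takes $k=3$. The terms of the fusion calculus [12] considered here are
$$P::=0\ \big|\ u^l\tilde x.P\ \big|\ \bar u^m\tilde x.P\ \big|\ (P\mid P)\ \big|\ (x)P\ \big|\ {!P},\qquad |\tilde x|=k .$$
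Labels may be repeated. The only binder is $(x)$. The solos calculus [10] is the fragment in which every continuation is $0$.

Structural congruence $\equiv$ is generated by α-conversion, the commutative monoid laws for parallel composition, the usual scope laws, and $!P\equiv P\mid{!P}$. We have $P\xrightarrow{(l,m)}P'$ when
$$P\equiv(\tilde z)(u^l\tilde x.P_1\mid\bar u^m\tilde y.P_2\mid R),\qquad P'\equiv(\tilde z)\big((P_1\mid P_2\mid R)\sigma\big).\tag{1}$$
Here $\sigma$ sends each name to a chosen representative of its class under the equivalence generated by $x_i\sim y_i$, and $\sigma$ must move only names of $\tilde z$.

It is convenient to unfold all replications at once, obtaining a countable version of solo diagrams [9]. A *soup* over $X$ consists of:

- a countable set of nodes;
- a map from $X$ to the nodes;
- a countable multiset of prefixed terms, taken up to $\equiv$, whose free names are nodes.

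We take soups up to renaming of nodes and ignore unused nodes. A soup is *proper* if its map from $X$ is injective.

The soup $U(P)$ is defined by recursion. The term $0$ gives the empty multiset, a prefixed term gives a singleton, and parallel composition gives the union. Restriction renames its name to a fresh node. The soup $U(!P)$ is the union of countably infinitely many copies of $U(P)$, with disjoint fresh nodes. The map from $X$ is the inclusion.

A soup makes an $(l,m)$-transition by *firing* two members $u^l\tilde x.P_1$ and $\bar u^m\tilde y.P_2$. They are replaced by $U(P_1)$ and $U(P_2)$, and the nodes are quotiented by $x_i\sim y_i$. There is no side condition.

**Lemma 1.** *The map $P\mapsto U(P)$ is a bisimulation between terms and the transition system restricted to proper soups.*

*Proof.* The map $U$ respects each axiom of $\equiv$ and commutes with substitution of free names. So (1) gives a firing from $U(P)$ to the proper soup $U(P')$.

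Conversely, suppose two members of $U(P)$ are fired. Finitely many unfoldings and scope extrusions put $P$ in the form on the left of (1), with these two members displayed. If the resulting soup is proper, each class contains at most one name of $X$. Choose that name as representative when it exists. This gives a permitted $\sigma$, and the resulting soup is $U(P')$. ∎

In particular, $P$ is clash-free exactly when every soup reachable from $U(P)$ is proper.

### 2.2 Nets

We use the types $o={?\iota}⅋o$ and $\iota=o^\perp={!o}\otimes\iota$ of [4]. A *net* is a simple interaction net over the following cells. We ignore closed loops of wire.

| Cells | Auxiliary ports | Principal port |
|---|---|---|
| par; bottom | $(?\iota,o)$; none | $o$ |
| tensor; one | $(!o,\iota)$; none | $\iota$ |
| dereliction | $\iota$ | $?\iota$ |
| codereliction | $o$ | $!o$ |
| contraction; weakening | $(?\iota,?\iota)$; none | $?\iota$ |
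| cocontraction; coweakening | $(!o,!o)$; none | $!o$ |
| closed box | none | $!o$ |

A closed box contains a net with one free port, of type $o$. It counts as a single cell, and no reduction takes place inside it. Derelictions and coderelictions may carry a label. Our "unlabelled" is the label $\tau$ of [4].

Two cells *face* each other if their principal ports are wired together. Every rule rewrites two facing cells. The *deterministic steps*, written $\rightsquigarrow$, are the following.

- **(M)** A par and a tensor vanish, and their corresponding auxiliary wires are connected. A bottom and a one vanish. A par and a one leave a coweakening and a one on the auxiliary wires, and dually for a tensor and a bottom.
- **(T)** An unlabelled dereliction and an unlabelled codereliction vanish, and their auxiliary wires are connected.
- **(S)** A contraction and a cocontraction reduce by the bialgebra rule: a cocontraction is put on each auxiliary wire of the contraction, a contraction on each auxiliary wire of the cocontraction, and each new cocontraction is wired to each new contraction. A weakening and a cocontraction leave two weakenings, and dually. A weakening and a coweakening vanish.
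- **(B)** A box is duplicated by a contraction, erased by a weakening, and opened by an unlabelled dereliction.

Let $\approx$ be the equivalence generated by $\rightsquigarrow$. There are two further kinds of step.

- **Choice.** A labelled dereliction facing a cocontraction moves to one of its two auxiliary wires, and a weakening is put on the other. The dual step applies to a labelled codereliction facing a contraction.
- **Communication.** A labelled codereliction and a labelled dereliction vanish, and their auxiliary wires are connected.

A labelled cell keeps its identity when it makes a choice. Opening a box creates new cells. A *run* is a sequence of deterministic steps and choices. It is an *$A$-run* if all its choices are made by cells of the set $A$, which may contain cells created during the run.

**Definition of $\mathbb D$.** We have $s\xrightarrow{(l,m)}t$ if some $\{c,d\}$-run leads from $s$ to a net in which a codereliction $c$ labelled $l$ faces a dereliction $d$ labelled $m$, and their communication gives $t$.

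In [4] a choice produces a formal sum, and a transition selects a summand of a reduct. Selecting a summand at the end is the same as following one summand at each step. The rules with result $0$ contribute no summand. So on EL-nets this is the definition of [4].

## 3. Three lemmas on nets

Each cell has one principal port, so distinct redexes share no cell. Reducing one leaves the other intact, and the two reductions commute.

**Lemma 2 (commutation).**

1. *Suppose $s\rightsquigarrow s'$ and there is an $A$-run of length $n$ from $s$ to $u$. Then there is an $A$-run of length at most $n$ from $s'$ to some $u'$ with $u=u'$ or $u\rightsquigarrow u'$. Its length is $n-1$ if the given run reduces the redex of $s\rightsquigarrow s'$.*
2. *The relation $\rightsquigarrow$ is confluent, and $\approx$ is a bisimulation on $\mathbb D$.*

*Proof.* If the run reduces that redex, commute this step to the front and delete it. Otherwise the redex survives in $u$, and its reduction commutes with the whole run. This proves part 1, and confluence follows.

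Now let $s\rightsquigarrow s'$. Every transition of $s'$ is a transition of $s$. Conversely, suppose $s\xrightarrow{e}t$. Apply part 1 and commute with the final communication. This gives $s'\xrightarrow{e}t'$ with $t\rightsquigarrow^*t'$. Chaining these two facts shows that $\approx$ is a bisimulation. ∎

Let $c$ be a labelled codereliction and $d$ a labelled dereliction of $s$, in any positions. The *surgery* $s[c,d]$ is obtained as follows. Delete $c$ and $d$ and connect their auxiliary wires. Put a coweakening on the principal wire of $c$ and a weakening on the principal wire of $d$.

**Lemma 3 (surgery).** *If $c$ and $d$ are cells of $s$, and a transition from $s$ to $t$ makes them communicate, then $s[c,d]\rightsquigarrow^*t$.*

*Proof.* Perform the surgery on every net of the run. A deterministic step involves neither $c$ nor $d$, so it remains a deterministic step. A choice by $d$ becomes the (S) step that turns a weakening and a cocontraction into two weakenings. The case of $c$ is dual. The final communication becomes the (S) step that erases a weakening and a coweakening. ∎

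Orient each exponential wire in the direction in which it has type $?\iota$. A contraction then has two inputs and one output, and a cocontraction has one input and two outputs. A weakening is a source and a coweakening is a sink. We call these four kinds of cell *routing cells*.

The principal port of a dereliction and the first auxiliary port of a tensor are outputs. The principal ports of coderelictions and boxes, and the first auxiliary port of a par, are inputs.

A *terminal* is a free port or a port of a non-routing cell. A *route* is a directed walk along exponential wires, from a terminal to a terminal, whose intermediate cells are routing cells. A route from $d$ to $c$ means a route between their principal ports. Any route can be shortened to one that repeats no routing cell.

**Lemma 4 (routes).**

1. *An (S) step does not change which terminals are connected by a route. A choice creates no new connection between terminals.*
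2. *Every deterministic step preserves the existence of a route between two free ports.*
3. *If there is a route from a labelled dereliction $d$ to a labelled codereliction $c$, then some $\{c,d\}$-run makes them face each other.*

*Proof.* (1) On both sides of an (S) rule, every incoming wire leads to every outgoing wire. So each traversal of one side can be replaced by a traversal of the other. The right side of a choice only connects the choosing cell to the chosen wire, and the left side does so too.

(2) Outside (S), a deterministic step consumes a routing cell only if its output is wired to a box. Such a cell lies on no route to a free port.

(3) Take a route without repeated cells. If a contraction is immediately followed on it by a cocontraction, these two cells face each other. Reducing them gives a route without repeated cells in which a cocontraction followed by a contraction takes their place. This decreases the number of pairs in which a contraction precedes a cocontraction on the route.

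After finitely many such steps, all cocontractions precede all contractions. Now $d$ passes the cocontractions by choices, and $c$ passes the contractions by choices, in reverse order. ∎

Part 3 reduces only along one route. It does not require structural reduction to terminate.

A *pair* consists of an in-port and an out-port, whose wires are oriented into and out of the net respectively. To *join* two pairs is to wire the out-port of each to the in-port of the other.

Consider nets whose interface has one pair for each $x\in X$. Such a net is *shorted* if some $\rightsquigarrow^*$-reduct has a route from the in-port of $x$ to the out-port of $y$, for distinct $x,y\in X$. By confluence and Lemma 4(2), this property is invariant under $\approx$. We define $\mathbb D_X$ as the restriction of $\mathbb D$ to the unshorted nets with this interface.

## 4. The translation

### 4.1 Routers

A *router* is a net made of exponential wires and routing cells, whose free ports are partitioned into *sites*. A site is a pair, a single in-port or a single out-port.

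Let $\nu$ map sites to names. The router *implements* $\nu$ if, for all **distinct** sites $a$ and $b$ such that $a$ has an in-port and $b$ has an out-port,
$$\text{there is a route from $a$ to $b$}\iff \nu(a)=\nu(b).$$
Cycles are allowed, and nothing is required of routes from a site to itself.

A *communication area* [4] is a router whose sites are pairs. It has a tree of cocontractions at each in-port and a tree of contractions at each out-port. For all $a\ne b$, a wire goes from the cocontraction tree of $a$ to the contraction tree of $b$. An empty tree is a coweakening or a weakening.

An area implements a constant map. Any $\nu$ is therefore implemented by taking one area per name and closing the unwanted ports with weakenings and coweakenings. Call this a *standard router* for $\nu$.

**Lemma 5 (gluing).** *Suppose a router implements $\nu$, and let $a_1,b_1,\dots,a_r,b_r$ be distinct sites that are pairs. Join $a_i$ to $b_i$ for each $i$. On the remaining sites, the result implements $\nu$ modulo the equivalence $\theta$ generated by $\nu(a_i)\sim\nu(b_i)$.*

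*Proof.* A route of the new router is a sequence of old routes linked by joins. An old route preserves $\nu$; this is trivial if it returns to its own site. A join preserves $\nu$ modulo $\theta$. This proves one implication.

Conversely, let $a\ne b$ be remaining sites, with an in-port and an out-port respectively, such that $\nu(a)\mathrel\theta\nu(b)$. Form the multigraph on names with an edge between $\nu(a_i)$ and $\nu(b_i)$ for each $i$. Take a simple path from $\nu(a)$ to $\nu(b)$, possibly of length zero.

At each vertex of this path we arrive by one site and leave by another, using $a$ at the start and $b$ at the end. These two sites have the same name. They are distinct, because the path repeats no edge and the sites $a,b,a_i,b_i$ are all distinct. So an old route connects them. Concatenating these routes gives a route from $a$ to $b$. ∎

The multigraph may have loops and cycles. This is where the acyclicity hypothesis of [4] disappears.

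### 4.2 Modules

We write trees of cells as terms, with principal ports towards the root. Set $\mathsf I_0=\bot$, $\mathsf O_0=1$, and
$$\mathsf I_{n+1}=⅋\big(p,\ ⅋(\mathrm{der}(\otimes(q,1)),\ \mathsf I_n)\big),$$
$$\mathsf O_{n+1}=\otimes\big(q',\ \otimes(\mathrm{coder}(⅋(p',\bot)),\ \mathsf O_n)\big).$$
All these cells are unlabelled. The new pairs are $(p,q)$ and $(p',q')$, with in-ports $p$ and $p'$. So $\mathsf I_n$ and $\mathsf O_n$ each have a root and $n$ pairs, and contain no redex. Induction on $n$, using (M) and (T), gives:

> **(J)** If the roots of $\mathsf I_n$ and $\mathsf O_n$ are wired together, deterministic steps remove both trees and, for each $i$, join whatever was joined to their $i$-th pairs.

An *atom* is a prefixed term or a replication. We define a *module* for each atom, and the nets $[\![P]\!]_X$, by simultaneous recursion. Below, $\tilde w=w_1,\dots,w_n$ lists the free names of $Q$ without repetition.

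**Solos.** In the solos calculus, the module for $u^l\tilde x$ is $\mathrm{coder}^l(\mathsf I_k)$, and the module for $\bar u^m\tilde x$ is $\mathrm{der}^m(\mathsf O_k)$. The root is the *subject port*, named $u$. The $i$-th pair is named $x_i$. Up to the order of ports, these are the prefix cells of [4].

**Prefixes with continuations.** In the fusion calculus we use the following modules for all prefixes, even when $Q=0$. For $u^l\tilde x.Q$, start with $\mathrm{coder}^l(\mathsf I_{k+2})$. Its subject port and first $k$ pairs are named as above. Then:

- Wire the root of an unlabelled $\mathrm{der}(\mathsf O_n)$ to the in-port of pair $k+1$. The pairs of this $\mathsf O_n$ are the *parameters* of the module, named $\tilde w$.
- Wire the out-port of pair $k+1$ to a box. The box contains $\mathsf I_n$ with its pairs joined to those of $[\![Q]\!]_{\tilde w}$.
- Wire the out-port of pair $k+2$ to the in-port of the same pair.

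For $\bar u^m\tilde x.Q$, start with $\mathrm{der}^m(\mathsf O_{k+2})$ and exchange the roles of pairs $k+1$ and $k+2$.

**Replication.** Define $K_n$ as follows. Take an unlabelled $\mathrm{der}(\otimes(y,\mathsf O_n))$, and wire its root and its port $y$ to the two inputs of a contraction. The free ports of $K_n$ are the output of the contraction and the $n$ pairs of $\mathsf O_n$.

Let $B_Q$ be the box containing:

- the tree $⅋(z,\mathsf I_n)$, whose root is the only free port of the content;
- a copy of $K_n$, with its output wired to $z$;
- the net $[\![Q]\!]_{\tilde w}$;
- for each $i$, a three-site area joined to the $i$-th pairs of $\mathsf I_n$, $K_n$ and $[\![Q]\!]_{\tilde w}$.

The module $R_Q$ for $!Q$ is $K_n$ with its output wired to $B_Q$. Its pairs are its parameters, named $\tilde w$.

**Terms.** Extrude restrictions, without unfolding, to write $P\equiv(\tilde z)(A_1\mid\dots\mid A_r)$ with each $A_j$ an atom and $\tilde z$ disjoint from $X$. Take the modules of the $A_j$. Take a standard router with one site for each subject port, each named pair and each name of $X$, with the corresponding names. Attach the modules to their sites and leave the sites of $X$ free. The result is $[\![P]\!]_X$.

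For a replication-free solos term $P$ with free names $\tilde x$, the net $[\![(\tilde x)P]\!]_\emptyset$ is the translation of [4].

The following property is immediate from the construction.

> **(N)** The only principal port wired out of a module is the subject port of a prefix module. The only redex inside a module is the contraction facing the box in a module $R_Q$. Modules contain no other routing cell outside boxes.

### 4.3 Presentations

A *presentation* is a net consisting of a router that implements some $\nu$, with finitely many modules attached to its sites. The unattached sites are pairs indexed by $X$.

Each module stands for its atom, with the subject, objects and parameters replaced by the names that $\nu$ gives to their sites. These names need not be distinct. The net *presents* the union of the soups of these atoms, where $x\in X$ is mapped to the name of its site. In particular, $[\![P]\!]_X$ presents $U(P)$.

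**Lemma 6 (unfolding).** *Suppose $s$ presents $G$ and has a module $R_Q$. There is a deterministic reduction, starting with the redex of that module, to another presentation of $G$. Its modules are those of $s$ together with those of $[\![Q]\!]_{\tilde w}$.*

*Proof.* The contraction duplicates $B_Q$. One copy faces the dereliction and is opened, so $\otimes(B_Q,\mathsf O_n)$ faces $⅋(z,\mathsf I_n)$. An (M) step wires the remaining $B_Q$ to the inner $K_n$, which recreates $R_Q$. By (J), the site of the $i$-th parameter of the old module is then joined to the $i$-th three-site area.

Apply Lemma 5 to the disjoint union of the old router, these areas and the router of $[\![Q]\!]_{\tilde w}$, with their names taken apart. It identifies $w_i$ and the name of the $i$-th area with the name of the $i$-th parameter. The $w_i$ are distinct, so no two old names are identified.

Thus the atom $(!Q)\sigma$ has been replaced by the atoms of $Q\sigma\mid(!Q)\sigma$, with fresh nodes for the restricted names. The soup is unchanged. ∎

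**Lemma 7 (firing).** *Suppose $s$ presents $G$. Let $c$ and $d$ be the labelled cells of an input module and an output module whose subjects have the same name. Let $H$ be obtained by firing the corresponding members of $G$. Then $s[c,d]$ reduces deterministically to a presentation of $H$.*

*Proof.* The surgery closes the two subject sites, which does not affect routes between other sites. It also makes the two trees face each other. By (J), the sites of their $i$-th objects are joined for each $i\le k$. For solos, Lemma 5 now gives the result.

With continuations, (J) also connects the guarding pair of each module to the looped pair of the other. So in each module the unlabelled dereliction now faces the box. Open both boxes and use (J) again. For each continuation $Q$, this joins the parameter sites to the interface of $[\![Q]\!]_{\tilde w}$.

Apply Lemma 5 to the union of the three routers, with their names taken apart. Each $w_i$ is identified with the name of its parameter. The only identifications among the old names are those generated by the two lists of objects. The result presents $H$. ∎

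**Lemma 8 (standardisation).** *Suppose $s$ presents $G$ and there is an $A$-run from $s$ to $u$. Then there are a presentation $s'$ of $G$ and a net $u'$ such that $s\rightsquigarrow^*s'$, $u\rightsquigarrow^*u'$, and an $A$-run consisting only of (S) steps and choices leads from $s'$ to $u'$.*

*Proof.* Use induction on the length of the run. If it has only (S) steps and choices, there is nothing to prove.

By (N), such steps leave the modules intact and change only the routing cells and wires between them. Hence the first step of another kind reduces the redex of a module $R_Q$ already present in $s$. Unfold this module in $s$ by Lemma 6, obtaining a presentation $s_1$ of $G$.

Apply Lemma 2(1) to each step of the unfolding. The first application shortens the run, and the others do not lengthen it. We get a shorter $A$-run from $s_1$ to a deterministic reduct of $u$, and the induction hypothesis applies. ∎

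## 5. Proof of Theorem A

Write $G\mathrel{\mathcal R}s$ if $s\approx s_0$ for some presentation $s_0$ of $G$.

**Proposition 9.** *The relation $\mathcal R$ is a bisimulation between the transition system of all soups and $\mathbb D$. If $G\mathrel{\mathcal R}s$, then $G$ is proper if and only if $s$ is unshorted.*

*Proof.* By Lemma 2(2) and the invariance of shortedness, we may replace $s$ by any $\approx$-equivalent net. So assume that $s$ presents $G$.

Suppose $G\xrightarrow{(l,m)}H$. Each fired member comes from a prefix module, or lies under finitely many nested replications. Copies of a replicated term are interchangeable. So after finitely many uses of Lemma 6, we may assume that both members are prefix modules, with labelled cells $c$ and $d$.

Their subject sites are distinct and have the same name, so there is a route from $d$ to $c$. Lemma 4(3) gives $s\xrightarrow{(l,m)}t$. Lemma 3 gives $t\approx s[c,d]$, and then Lemma 7 gives $H\mathrel{\mathcal R}t$.

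Conversely, suppose $s\xrightarrow{(l,m)}t$, by a run to a net $u$ in which $c$ faces $d$. Take $s'$ and $u'$ from Lemma 8. In $u'$ the cells $c$ and $d$ still face each other, and their communication gives a net $t'$ with $t\rightsquigarrow^*t'$.

Choices and (S) steps create no labelled cells, so $c$ and $d$ belong to prefix modules of $s'$. By Lemma 4(1), there is a route from $d$ to $c$ in $s'$. Their subjects therefore have the same name, and firing them gives $G\xrightarrow{(l,m)}H$. Lemma 3 gives $t\approx t'\approx s'[c,d]$, and Lemma 7 gives $H\mathrel{\mathcal R}t$.

It remains to compare properness and shortedness. If $G$ is not proper, two sites of $X$ have the same name. They are connected by a route, so $s$ is shorted.

If $s$ is shorted, let $s\rightsquigarrow^*u$ exhibit a route between two distinct sites of $X$, and apply Lemma 8. Such a route exists in $u'$ by Lemma 4(2), and hence in $s'$ by Lemma 4(1). Since $s'$ presents $G$, the soup $G$ is not proper. ∎

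**Part 1.** By Proposition 9, $\mathcal R$ restricts to a bisimulation between proper soups and $\mathbb D_X$. Compose it with Lemma 1.

**Part 2.** If $P$ is clash-free, all soups reachable from $U(P)$ are proper, so no restriction is needed. Closed terms are clearly clash-free.

Embed a π-term $P$ as $P^*$ by the standard clause $(u(\tilde x).Q)^*=(\tilde x)\,u\tilde x.Q^*$, with $\tilde x$ distinct and fresh. In $U(P^*)$, the objects of each input member are distinct nodes outside $X$. They differ from its subject and occur in no other member. Firing that input therefore substitutes the objects of the output for them in its continuation, and identifies nothing else.

This is exactly π-reduction, and the resulting soup is proper. So the proof of Lemma 1 shows that $P\mapsto U(P^*)$ is a bisimulation into the system of all soups. Proposition 9 applies.

**Part 3.** The net of [4] presents $U(P)$ with the map from $X$ forgotten. Its behaviour is therefore that of $U(P)$ in the system of all soups. If $P$ is clash-free, this is the behaviour of $P$.

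Otherwise, some firing sequence leads from $U(P)$ to an improper soup. Its sequence of labels is a trace of the net. Since labels are distinct, that trace determines the members fired. It is therefore not a trace of $P$. ∎

**Remark.** Proposition 9 applies to every presentation, so the translation can also be built compositionally. For parallel composition, join the two interfaces through three-site areas. For restriction, close a pair with a weakening and a coweakening. By Lemma 5, the result presents the required soup.

## 6. Proof of Theorem B

### Part 1

Let $e$ and $f$ be disjoint pairs enabled in $s$. Consider the steps of any $e$-transition of $s$. We show that each step preserves the existence of an $f$-transition.

For deterministic steps this is Lemma 2. Any other step is a choice or communication by cells carrying the labels of $e$. Its redex is not reduced in any $f$-transition, so the step commutes with the whole of such a transition.

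### Part 2: every EL-net is a monotone system

Let $s$ be an EL-net, and identify its labelled cells with their labels. Let $I$ be its set of labelled coderelictions and $O$ its set of labelled derelictions. For a matching $M$, let $s[M]$ be the result of performing all the corresponding surgeries. Their order is irrelevant.

By Lemmas 2 and 3, the relation $\{(M,t):t\approx s[M]\}$ is a bisimulation with the following system on matchings:
$$M\xrightarrow{e}M\cup\{e\}\quad\text{if and only if}\quad s[M]\text{ enables }e.\tag{2}$$

Suppose $M\subseteq N$, the pair $e$ is disjoint from the members of $N$, and $s[M]$ enables $e$. A run for $e$ involves no other labelled cell. It can therefore still be performed after the surgeries in $N\setminus M$, so $s[N]$ enables $e$.

Thus (2) is the monotone system in which $F_e$ is the upward closure of $\{M:s[M]\text{ enables }e\}$.

### Part 2: every monotone system is an EL-net

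Let $(F_e)$ be given. A *clause* is a pair $(e,M)$ with $M\in F_e$ and $e$ disjoint from the members of $M$. A *gate* is a triple $(e,M,f)$ with $(e,M)$ a clause and $f\in M$. Let $n$ be the number of gates.

Take $\mathrm{coder}^l(\mathsf I_n)$ for each $l\in I$ and $\mathrm{der}^m(\mathsf O_n)$ for each $m\in O$. Index their pairs by the gates. For a gate $g=(e,M,(l',m'))$, its *entrance* is the in-port of pair $g$ of $l'$, and its *exit* is the out-port of pair $g$ of $m'$. Build a net $s$ as follows.

- For each clause, wire its gates in series, in any order, from exit to entrance. If $M$ is empty, this chain is a single wire.
- Connect the root of each $m$, by a tree of cocontractions, to the starts of the chains whose pair $e$ contains $m$.
- Connect the ends of the chains whose pair $e$ contains $l$, by a tree of contractions, to the root of $l$.
- Close all unused ports with weakenings or coweakenings.

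Let $N$ be a matching. By (J), $s[N]$ reduces deterministically to a net $s_N$ made of routing cells and the prefix cells not used by $N$.

In $s_N$, a gate $(e,M,f)$ with $f=(l',m')$ has become a wire if $f\in N$. Otherwise it is blocked. If $l'$ is unmatched, the wire into its entrance ends at an auxiliary port of a prefix cell. If $l'$ is matched with a label other than $m'$, that wire ends at a coweakening.

Let $e=(l,m)$ be disjoint from the members of $N$. There is a route from $m$ to $l$ in $s_N$ exactly when some clause $(e,M)$ has $M\subseteq N$. This holds exactly when $N\in F_e$.

Runs from $s_N$ contain only (S) steps and choices. So by Lemma 4, the existence of this route is equivalent to $e$ being enabled. The system (2) of $s$ is therefore the given one.

### Part 3

Persistence is invariant under bisimilarity, so necessity follows from part 1.

Suppose $P$ is persistent. The soup reached by a reduction sequence depends only on the set $M$ of pairs fired. Indeed, $M$ determines which prefixes are removed, which continuations are released and which names are identified. So we may take the states of $P$ to be matchings.

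Let $F_e$ be the upward closure of the set of reachable matchings that enable $e$. To show that $P$ is bisimilar to this monotone system, it suffices to prove the following. If $M\subseteq N$ are reachable, $M$ enables $e$, and $e$ is disjoint from the members of $N$, then $N$ enables $e$.

Let $M_i$ and $N_j$ be the successive states along paths from $\emptyset$ to $M$ and to $N$. Consider the grid of matchings $M_i\cup N_j$. All pairs involved belong to $N$, so any two are equal or disjoint. By induction on $i+j$, persistence shows that every edge of the grid is an equality or a transition.

In particular, $N=M\cup N$ is reachable from $M$. Applying persistence along this path shows that $N$ enables $e$. Part 2 now supplies an EL-net. ∎

### Examples

We write monadic terms, which can be padded to arity $k$ with distinct fresh bound names. The names $a$ and $b$ are distinct and free.

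- The term $(u)(x)(u\,x\mid\bar u\,x)$ is clash-free but not acyclic.
- The term $u\,a\mid\bar u\,b$ is persistent but not clash-free.
- The term $(x)(u\,x\mid\bar u\,a\mid v\,x\mid\bar v\,b)$ is not persistent, since either communication blocks the other. No net of $\mathbb D$ is bisimilar to it. The passage to $\mathbb D_X$ in Theorem A(1) therefore cannot be dropped.

Likewise, the guarded sum $(u+v)\mid\bar u\mid\bar v$, with distinct labels on its four prefixes, is not persistent. Theorem A(2) cannot be extended to it.

## 7. Proof of Theorem C

A *switching cycle* is an undirected cycle that visits no cell twice and never uses both auxiliary ports of a par or of a contraction. A logically correct net has no switching cycle, and this property is preserved by (M) and (T) steps [2, 6]. We use nothing else about correctness.

For a labelled cell $c$, let $T(c)$ be the least set that contains $c$ and every unlabelled non-routing cell whose principal port is wired to an auxiliary port of a member. Each cell has one principal port, so $T(c)$ is a tree rooted at $c$. The trees of distinct labelled cells are disjoint.

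**Lemma 10.** *Let $s$ be an EL-net with no (M) or (T) redex. Consider a sequence of deterministic steps, choices and communications from $s$, and let $C$ be the set of labelled cells that communicate in it. Suppose it ends with a labelled dereliction $d$ facing a labelled codereliction $c$. Then $s$ has a route from $d$ either to $c$, or to the first auxiliary port of a par in $\bigcup_{h\in C}T(h)$.*

*Proof.* We first show that every non-routing cell $\gamma$ of $s$ consumed by the sequence lies in $\bigcup_{h\in C}T(h)$. Use induction on the time of consumption. The claim is clear if $\gamma$ is labelled. Otherwise, consider where its principal port is wired in $s$.

It is not wired to a free port, since $\gamma$ is eventually consumed. It does not face an unlabelled non-routing cell, since $s$ has no (M) or (T) redex.

Nor is it wired to a routing cell or to the principal port of a labelled cell. In that situation no rule consumes $\gamma$, and the situation persists. Indeed, an (S) step or a choice reattaches each auxiliary wire of a consumed routing cell to a routing cell or to the principal port of the choosing cell. A labelled cell facing $\gamma$ can take no step at all.

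So the port is wired to an auxiliary port of a non-routing cell. That cell must be consumed before $\gamma$, and the induction hypothesis proves the claim.

Now follow the set $Z$ of terminals reached by routes from $d$. If $Z$ does not initially contain the principal port of $c$, consider the first step that adds an element to $Z$. By Lemma 4(1), it is not an (S) step or a choice. Among the other steps, only a par/tensor step connects two exponential wires.

Just before this step, $Z$ must therefore contain the first auxiliary port of the consumed par. Since $Z$ has gained nothing so far, that port was in $Z$ initially. By the first claim, the par lies in $\bigcup_{h\in C}T(h)$. ∎

*Proof of Theorem C.* The π-term in the statement has the following behaviour. For $\{i,j\}=\{1,2\}$:

- $(l,m_i)$ is enabled initially;
- $(l',m_j)$ is not enabled initially, but is enabled after $(l,m_i)$.

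The closed solos term
$$(u)(x)(y)\big(u^l x\mid x^{l'}y\mid\bar u^{m_1}u\mid\bar u^{m_2}u\big)$$
has the same behaviour. Its diagram, padded to arity three, is acyclic: the first communication identifies the distinct nodes $x$ and $u$, and the second identifies the distinct nodes $y$ and $u$.

Suppose an EL-net $s$ with no switching cycle has this behaviour. The (M) and (T) steps decrease the number of non-routing cells, and preserve both behaviour and the absence of switching cycles. So we may assume that $s$ has no such redex.

Lemma 10 with $C=\emptyset$ gives a route from each $m_j$ to $l$. By Lemma 4(3), there is no route from $m_j$ to $l'$. Lemma 10 with $C=\{l,m_i\}$ therefore gives a route from $m_j$ to the first auxiliary port of a par
$$\pi_j\in T(l)\cup T(m_i).$$

Choose all routes without repeated cells. A route passes a contraction through one auxiliary port and its principal port. A branch from $\pi_j$ to the root of its tree does the same for each par, including $\pi_j$ when it is entered from the route. The intermediate cells of routes are routing cells, whereas the trees contain none. Hence every cycle constructed below is a switching cycle.

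*Case 1: $\pi_j\in T(l)$ for some $j$.* The routes from $m_j$ to $\pi_j$ and from $m_j$ to $l$ start with the same wire and have different ends. Let $v$ be the last routing cell of the first route that also lies on the second. The two routes leave $v$ by different wires and share no later cell. These two tails, together with the branch from $\pi_j$ to $l$, form a switching cycle.

*Case 2: $\pi_1\in T(m_2)$ and $\pi_2\in T(m_1)$.* Suppose first that the routes from $m_1$ to $\pi_1$ and from $m_2$ to $\pi_2$ share no cell. Together with the two branches they form a switching cycle through $m_1,\pi_1,m_2,\pi_2$.

If they do share a cell, there is a route from $m_1$ to $\pi_2$. Take one without repeated cells. With the branch from $\pi_2$ to $m_1$, it forms a switching cycle.

Both cases contradict the assumption on $s$. ∎

Theorem C concerns EL-nets, the target of [4]. We make no such claim for nets with boxes or repeated labels.
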